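\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[The volume recursion for flat spheres]{A short proof of the recursive formula for volumes of moduli spaces of flat spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

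\begin{abstract}
The volume of a stratum of $d$-differentials in genus $0$ with no order divisible by $d$ is given by the top self-intersection number of the tautological line bundle. D.-M.~Nguyen proved a recursive formula for this number, and showed that it vanishes when some order is divisible by $d$. We give a short self-contained proof of both statements. The stratum is completed to a cone over $\Mbar_{0,n}$ defined by one binomial equation per node. The recursion comes from two hypersurfaces in such cones, and the vanishing from Hurwitz's binomial identity. As applications, we recover Kontsevich's formula for quadratic differentials with odd orders, and the piecewise polynomial dependence of the intersection numbers on the angles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Volumes and intersection numbers}
Let $n\geq 3$ and $N=\{1,\dots,n\}$. For $\mu\in\R^n$ and $I\subset N$, write
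\[
\mu(I)=\sum_{i\in I}\mu_i,\qquad \delta(I)=\mu(I)-1 .
\]
Let $L_n$ be the set of $\mu\in\Q^n$ with $\mu(N)=2$ and $\mu_i<1$ for all $i$. Given $\mu\in L_n$, choose a positive integer $d$ such that the numbers $k_i=-d\mu_i$ are integers. Flat spheres with cone angles $2\pi(1-\mu_i)$, up to scaling, are then parametrized by the projectivized stratum $\Pb\Omega^d\Mod_{0,n}(\kappa)$ of $d$-differentials with orders $\kappa=(k_1,\dots,k_n)$. This space carries the volume form of Thurston and Veech \cite{Th,Ve}.

Let $\mathcal H$ be the vector bundle over $\Mbar_{0,n}$ with fibers $H^0(C,\omega_C^{\otimes d}((d-1)\sum x_i))$. The closure $X(\mu)$ of the projectivized stratum in $\Pb\mathcal H$ is its incidence variety compactification. Set
\begin{equation}\label{eq:A}
A(\mu)=\frac{1}{d^{n-3}}\int_{X(\mu)}c_1(\Oc(-1))^{n-3}.
\end{equation}
Following \cite{Ng1}, we denote by $\Jc_n(\mu)$ the integral in \eqref{eq:A} for the smallest possible $d$. If no $\mu_i$ is an integer, the work of Costantini, M\"oller and Zachhuber \cite{CMZ} gives, in the normalization of \cite[Th.~3.1]{Ng1},
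\begin{equation}\label{eq:vol}
\vol_1(\Pb\Omega^d\Mod_{0,n}(\kappa))=\frac{(-1)^{n-3}\pi^{n-2}}{(n-2)!}\,A(\mu).
\end{equation}
This formula translates the results below into statements about volumes. It is not used in their proofs.

For positive weights, the volumes were computed by McMullen \cite{Mc} and by Koziarz and Nguyen \cite{KN}. For general weights, the main theorem of Nguyen's paper \cite[Th.~5.1]{Ng1} says that $\Jc_n(\mu)=0$ if some $\mu_i$ is an integer, and otherwise expresses $\Jc_n(\mu)$ through the numbers of smaller strata. The purpose of this note is to give a simpler proof of that theorem.

\subsection{Statements of the main results}
Nguyen's formula involves four families of partitions, and is stated in full as Theorem~\ref{th:Ng}. We obtain it by expanding a more compact identity.

For $S\subset N$ with $2\leq |S|\leq n-1$, let $\mu^S$ be the vector indexed by $S\cup\{\star\}$ with entries $\mu_i$ for $i\in S$ and $2-\mu(S)$ at $\star$. In \S\ref{sec:cone} we extend $A$ to all rational vectors with sum $2$, so we may put $A(S)=A(\mu^S)$. Call $S$ \emph{heavy} if $\mu(S)>1$; this means that $\mu^S\in L_{|S|+1}$. For a non-empty proper subset $B$ of $N$, define
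\[
w(B)=\begin{cases}
1 & \text{if } |B|=1,\\
-\delta(B)A(B) & \text{if $B$ is heavy},\\
0 & \text{otherwise.}
\end{cases}
\]
We write $P\vdash S$ if $P$ is an unordered partition of $S$ into non-empty blocks, and set
\[
w(P)=\prod_{B\in P}w(B),\qquad Q(S)=\sum_{P\vdash S,\ |P|=2}w(P).
\]
Throughout, $0^0=1$.

\begin{Theorem}\label{th:main}
Let $n\geq 3$ and $\mu\in L_n$.
\begin{itemize}
\item[(a)] For every $S\subset N$ with $2\leq |S|\leq n-1$,
\begin{equation}\label{eq:rooted}
A(S)=\sum_{P\vdash S,\ |P|\geq 2}\delta(S)^{|P|-2}\,w(P).
\end{equation}
\item[(b)] If some $\mu_i$ is an integer, then $A(\mu)=0$.
\item[(c)] We have
\begin{equation}\label{eq:sym}
(n-1)(n-2)A(\mu)=(n-1)\sum_{\substack{P\vdash N\\ |P|=3}}w(P)+\sum_{\{K,K^c\}}(|K|-1)(|K^c|-1)\,A(K)\,Q(K^c).
\end{equation}
The last sum runs over the unordered splittings of $N$ into two sets with at least two elements each, labeled so that $\mu(K)\geq 1$.
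\end{itemize}
\end{Theorem}

By (a), $A(K)=Q(K)$ when $\mu(K)=1$, so the labeling in (c) causes no ambiguity. By induction, (a) also shows that the numbers $A(S)$ do not depend on $d$. This includes $A(\mu)=A(N\setminus\{i\})$.

The proof in \cite{Ng1} relies on the companion paper \cite{Ng2}, which identifies $X(\mu)$ with a blow-up of $\Mbar_{0,n}$, lists its boundary components, and computes the exceptional divisor and a divisor representing $\Oc(-1)$. It continues with birational models of the boundary components, and with a separate analysis in codimension two along the divisors where $\mu(K)=1$. For the vanishing statement it uses the theorem of \cite{CMZ} on the curvature current of the area metric.

None of these steps is needed here. The local structure of our cone follows from a dimension count. One product formula covers all boundary divisors of $\Mbar_{0,n}$, including those with $\mu(K)=1$. The vanishing is a formal consequence of (a). The only outside inputs are textbook facts on $\Mbar_{0,n}$ and on Segre classes, and Cayley's enumeration of forests.

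The two applications in \cite{Ng1} also become shorter.

\begin{Corollary}\label{cor:quad}
Let $k_1,\dots,k_n\geq -1$ be odd integers with sum $-4$, and let $\mu_i=-k_i/2$. Then
\[
\Jc_n(\mu)=(-1)^{n/2}(n-3)!\prod_{i=1}^n\frac{k_i!!}{(k_i+1)!!},\qquad\text{where } 0!!=(-1)!!=1.
\]
\end{Corollary}

Through \eqref{eq:vol}, this is the case of odd orders of Kontsevich's volume formula. That formula was first proved by Athreya, Eskin and Zorich \cite{AEZ}, and the odd case was reproved in \cite[Th.~1.1 and Th.~6.1]{Ng1}.

\begin{Corollary}\label{cor:poly}
The function $A$ on $L_n$ extends to a continuous function $\Ac_n$ on $\{\mu\in(\R_{<1})^n:\mu(N)=2\}$, which vanishes whenever some $\mu_i$ is an integer. On each chamber cut out by the hyperplanes $\mu(I)=1$, it is a polynomial of degree at most $n-3$ with integer coefficients.
\end{Corollary}

\begin{Remark}\hfill
\begin{itemize}
\item[$\bullet$] The idea of cutting a stratum by the leading coefficient at a marked point is taken from Sauvaget \cite{Sa1,Sa2}. It leads to his flat recursion, a sum over star graphs in any genus. Formula \eqref{eq:rooted} is a genus $0$ recursion of that type, and we do not claim it as new. A similar relation is iterated in genus $0$ in \cite{CGPT}, and Segre classes of products of cones over star graphs are used in \cite{HPS}. For an approach to these intersection numbers through Chiodo classes and wall-crossing, see \cite{MP}.
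\item[$\bullet$] Points of our cone are a variant of the twisted differentials of \cite{BCGGM,FP}, and products of twists appear as weights of star graphs in \cite{FP}. The change of frame \eqref{eq:frame}, which we rederive, is also the starting point of \cite[\S2]{Ng2}.
\item[$\bullet$] What this note adds is the use of the cone as a complete intersection, the product formula \eqref{eq:split}, and the derivations of (b) and (c) in \S\ref{sec:rec}.
\end{itemize}
\end{Remark}

\subsection{Organization}
We construct the cone in \S\ref{sec:cone} and compute its intersection numbers in \S\ref{sec:bdry}. The proofs of Theorem~\ref{th:main} and of Nguyen's formula are completed in \S\ref{sec:rec}. The corollaries are proved in \S\ref{sec:quad} and \S\ref{sec:poly}.

\section{The cone of differentials}\label{sec:cone}
In this section $\mu$ is any vector in $(\frac1d\Z)^n$ with $\mu(N)=2$, and $k_i=-d\mu_i$. The inequalities $\mu_i<1$ are not assumed. We write $D_I=\Mbar_{0,I\cup\star}\times\Mbar_{0,I^c\cup\star}$ for the boundary divisors of $\Mbar_{0,n}$, and $\mathbb L_i$ for the cotangent line at $x_i$, with $\psi_i=c_1(\mathbb L_i)$.

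\subsection{Segre classes}
A \emph{cone} over a projective variety $M$ is a closed subscheme $Y$ of a vector bundle over $M$, defined by equations that are homogeneous along the fibers. Its Segre class is $s(Y)=\sum_{b\geq0}p_*(h^b\cap[\Pb(Y\oplus1)])$, where $h=c_1(\Oc(1))$ and $p$ is the projection to $M$. We use the following facts.
\begin{itemize}
\item[(S1)] $s(Y)$ is the sum of the Segre classes of the components of $Y$, counted with multiplicity. The zero section has class $[M]$. If $Y$ is integral and not contained in the zero section, one may replace $\Pb(Y\oplus 1)$ by $\Pb Y$ in the definition \cite[\S4.1]{Fu}.
\item[(S2)] For integral cones over $M$ and $M'$, we have $s(Y\times Y')=s(Y)\times s(Y')$ \cite[Ex.~4.2.5]{Fu}.
\item[(S3)] Let $Y$ be integral and not contained in the zero section. Let $D\subset M$ be an effective Cartier divisor not containing the image of $Y$, and let $\ell:Y\to G$ be a non-zero linear map to a line bundle. Then
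\[
s(Y|_D)=D\cap s(Y),\qquad s(\{\ell=0\})=(1+c_1(G))\cap s(Y).
\]
\end{itemize}
To see (S3), note that the two subcones define Cartier divisors in $\Pb(Y\oplus1)$ of classes $D$ and $h+c_1(G)$, and that $p_*[\Pb(Y\oplus 1)]=0$ for dimension reasons.

\subsection{Definition and local equations}
Let $(y_i)_{i\in N}$ be points of $\Pb^1$, not necessarily distinct. Since $\sum k_i=-2d$, the $d$-differentials with divisor $\sum k_iy_i$ span a line. These lines form a line bundle over $(\Pb^1)^n$. On the open set where $y_i\neq\infty$ for $i\in I$ and $y_j\neq0$ for $j\notin I$, it has the frame
\[
\Phi_I(y)=\prod_{i\in I}(y-y_i)^{k_i}\prod_{j\notin I}(1-y/y_j)^{k_j}\,(dy)^d .
\]

A stable curve $C\in\Mbar_{0,n}$ retracts onto each of its components $C_v$. The images of the marked points therefore define a line $\Lambda_v$ of $d$-differentials on $C_v$. A triple $\tau$ of marked points selects the unique component on which their images are distinct, together with the coordinate sending them to $0,1,\infty$. The coordinates of all the marked points are cross-ratios, and define a morphism $\Mbar_{0,n}\to(\Pb^1)^n$. So the lines of the selected components form a line bundle $\Lambda_\tau$ over $\Mbar_{0,n}$. Over $\Mod_{0,n}$ all the $\Lambda_\tau$ coincide with one line bundle $\Lambda$, whose non-zero vectors form the stratum. We define
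\[
Z(\mu)=\text{the closure of the diagonal copy of $\Lambda$ in }\bigoplus_\tau\Lambda_\tau .
\]
This is an integral cone of dimension $n-2$.

Fix $C$ and work in a small neighborhood $U$ of it. If two triples select the same component $C_v$, their coordinates differ by a M\"obius transformation that is regular on $U$. Their line bundles are thus identified over all of $U$. We call this bundle $\Lambda_v$, and regard $Z(\mu)|_U$ as a subscheme of $\bigoplus_v\Lambda_v$, with points $(q_v)$.

An edge $e$ of the dual tree of $C$ splits $N$ as $I\sqcup I^c$, where we choose $\mu(I)\geq1$. Let $e^+$ be its end on the side of $I$, let $e^-$ be the other end, and put $m_e=d\,\delta(I)\geq0$. Pick $i,i'\in I$ with distinct images on $C_{e^+}$, and $j,j'\notin I$ with distinct images on $C_{e^-}$. The triples $(i,i',j)$ and $(i,j',j)$ select $e^+$ and $e^-$. Their coordinates $y$ and $z$ satisfy $z=t_ey$, where the cross-ratio $t_e=z(x_{i'})$ is a local equation of $D_I$. Substituting, we find that the frames $\Phi_I(y)$ of $\Lambda_{e^+}$ and $\Phi_I(z)$ of $\Lambda_{e^-}$ satisfy
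\begin{equation}\label{eq:frame}
\Phi_I(y)=t_e^{m_e}\,\Phi_I(z).
\end{equation}
Hence the identity map over $\{t_e\neq 0\}$ extends to a map $\rho_e:\Lambda_{e^+}\to\Lambda_{e^-}$ over $U$, equal to $t_e^{m_e}$ in these frames.

\begin{Lemma}\label{lm:local}
The scheme $Z(\mu)|_U$ is defined in $\bigoplus_v\Lambda_v$ by the equations
\begin{equation}\label{eq:local}
q_{e^-}=\rho_e(q_{e^+}),\qquad\text{one for each edge } e .
\end{equation}
\end{Lemma}

\begin{proof}
Let $Z'$ be the scheme defined by \eqref{eq:local}. Over smooth curves it equals $\Lambda$. A tree has one edge fewer than it has vertices, so every component of $Z'$ has dimension at least $n-2$.

Over a curve with $r\geq1$ nodes, the equations with $t_e\neq0$ identify those $q_v$ that belong to the same component. There remain $r+1$ unknowns and at least one non-trivial linear equation, so the fiber has dimension at most $r$. These curves form a locus of dimension $n-3-r$. Therefore no component of $Z'$ lies over the boundary. Thus $Z'$ is an irreducible complete intersection. Being generically reduced, it is reduced, and so it equals $Z(\mu)|_U$.
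\end{proof}

If $x_i$ lies on $C_v$, no other marked point retracts to $x_i$. The leading coefficient at $x_i$ is then an isomorphism $\Lambda_v\simeq\mathbb L_i^{\otimes(d+k_i)}$ over $U$. These local maps agree over smooth curves, and so define a non-zero linear map
\[
\ell_i:Z(\mu)\to\mathbb L_i^{\otimes d(1-\mu_i)} .
\]

\begin{Lemma}\label{lm:restrict}
Let $D_I$ be a boundary divisor with $\mu(I)\geq1$, and let $\ell^+,\ell^-$ be the maps $\ell_\star$ of $Z(\mu^I)$ and $Z(\mu^{I^c})$. Then $Z(\mu)|_{D_I}$ is the subscheme of $Z(\mu^I)\times Z(\mu^{I^c})$ defined by
\[
\ell^-=0\quad\text{if }\mu(I)>1,\qquad\qquad \ell^--(-1)^d\ell^+=0\quad\text{if }\mu(I)=1.
\]
\end{Lemma}

\begin{proof}
Let $e$ be the edge corresponding to $D_I$. Retracting onto a component on one side of $e$ collapses the other side to a point, whose weight is the total weight of that side. So over $D_I$ the bundles $\Lambda_v$ are canonically those of $\mu^I$ and $\mu^{I^c}$. The same holds for the maps $\rho_{e'}$ with $e'\neq e$, because they are the identity over the dense set of curves with one node. By Lemma~\ref{lm:local}, the equations of these edges define the product.

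At $t_e=0$, the remaining equation reads $q_{e^-}=0$ if $m_e>0$. If $m_e=0$, it matches $\Phi_I(y)$ with $\Phi_I(z)$, whose leading terms are $(dy/y)^d$ at $y=\infty$ and $(dz/z)^d$ at $z=0$.
\end{proof}

\subsection{Comparison with the incidence variety}
For a class $\alpha$ of codimension $b$ on $\Mbar_{0,n}$, put
\[
\langle\alpha\rangle_\mu=(-d)^{\,b-(n-3)}\int\alpha\cap s(Z(\mu)).
\]

\begin{Lemma}\label{lm:compare}
If $\mu\in L_n$, then $A(\mu)=\langle1\rangle_\mu$.
\end{Lemma}

\begin{proof}
Let $q$ be a frame of $\Oc(-1)$ near a point of $X(\mu)$ lying over $C$. It is a family of $d$-differentials, regular away from the nodes and marked points, and not identically zero on $C$. Let $\Phi_v$ be a frame of $\Lambda_v$. In the family of curves, near a point of $C_v$ that is neither a node nor marked, $q/\Phi_v$ is a regular function. It is constant along smooth fibers, hence along all fibers, so it is a regular function $\lambda_v$ on the base. The $\lambda_v$ do not all vanish at the given point, because $q|_{C_v}=\lambda_v\Phi_v$.

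Thus $q\mapsto(\lambda_v\Phi_v)_v$ extends the diagonal embedding of $\Lambda$ to an embedding of $\Oc(-1)$ as a subbundle of $\bigoplus\Lambda_\tau$ over $X(\mu)$. This gives a birational morphism $X(\mu)\to\Pb Z(\mu)$ under which $\Oc(-1)$ pulls back to $\Oc(-1)$. Now apply (S1).
\end{proof}

For $\mu\notin L_n$ we take $A(\mu)=\langle 1\rangle_\mu$ as the definition.

\section{Intersection numbers on the cone}\label{sec:bdry}
From now on $\mu\in L_n$. On $Z(\mu^S)$, the map $\ell_\star$ takes values in a line bundle of class $d\,\delta(S)\,\psi_\star$.

\begin{Proposition}\label{prop:psi}
For $2\leq|S|\leq n-1$ and $b\geq0$,
\begin{equation}\label{eq:psi}
\langle\psi_\star^b\rangle_{\mu^S}-\delta(S)\,\langle\psi_\star^{b+1}\rangle_{\mu^S}=\sum_{P\vdash S,\ |P|=b+2}w(P).
\end{equation}
\end{Proposition}

\begin{proof}
The hypersurface $Y=\{\ell_\star=0\}$ of $Z(\mu^S)$ has pure dimension $|S|-2=\dim\Mbar_{0,S\cup\star}$. We determine its components.

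Consider the curves with a given dual tree with $r$ edges, and let $v_0$ be the vertex carrying $\star$. Over such a curve, the fiber of $Y$ is the subspace of $\bigoplus_{v\neq v_0}\Lambda_v\simeq\C^r$ defined by \eqref{eq:local} with $q_{v_0}=0$. These curves form a locus of codimension $r$. So they contribute a component of $Y$ exactly when all the equations become trivial, that is, when every edge has $e^-=v_0$ and $m_e>0$.

Such a tree is a star centered at $v_0$, possibly with no edge, whose leaves carry heavy sets. It corresponds to a partition $P\vdash S$ into singletons (the points on $v_0$) and heavy blocks (the leaves), with $|P|\geq2$ by stability. By Lemma~\ref{lm:restrict} applied to each leaf, the component is
\[
Y_P=\Mbar_{0,P\cup\star}\times\prod_{B\in P\text{ heavy}}Z(\mu^B),
\]
where the first factor carries the zero differential.

Near a general point of $Y_P$, the equations of $Y$ are $q_{v_0}=0$ and $t_e^{m_e}q_{e^+}=0$, with every $q_{e^+}$ invertible. So $Y_P$ has multiplicity $\prod_e m_e$. By (S1)--(S3),
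\[
(1+d\,\delta(S)\psi_\star)\cap s(Z(\mu^S))=\sum_P\ [\Mbar_{0,P\cup\star}]\times\prod_{B\in P\text{ heavy}}d\,\delta(B)\,s(Z(\mu^B)),
\]
where each term is pushed forward by the gluing map.

Multiply by $\psi_\star^b$ and take degrees. The integral of $\psi_\star^b$ over $\Mbar_{0,P\cup\star}$ is $1$ if $|P|=b+2$, and $0$ otherwise. A heavy block contributes $d\,\delta(B)(-d)^{|B|-2}A(B)=(-d)^{|B|-1}w(B)$. Dividing by $(-d)^{|S|-2-b}$ gives \eqref{eq:psi}.
\end{proof}

\begin{Proposition}\label{prop:split}
For every boundary divisor $D_K$ with $\mu(K)\geq1$,
\begin{equation}\label{eq:split}
\langle D_K\rangle_\mu=A(K)\,Q(K^c).
\end{equation}
\end{Proposition}

\begin{proof}
In both cases of Lemma~\ref{lm:restrict}, $Z(\mu)|_{D_K}$ is the zero scheme of a non-zero linear map from $Z(\mu^K)\times Z(\mu^{K^c})$ to the target of $\ell^-$. By (S2) and (S3),
\[
\int D_K\cap s(Z(\mu))=\int s(Z(\mu^K))\cdot\int(1+d\,\delta(K^c)\psi_\star)\cap s(Z(\mu^{K^c})).
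\]
Divide by $(-d)^{n-4}$, and apply \eqref{eq:psi} with $S=K^c$ and $b=0$.
\end{proof}

\section{Recursive formula}\label{sec:rec}

\subsection{Statement of Nguyen's formula}
Let $d$ be the least common denominator of the $\mu_i$. For a heavy proper subset $I$ of $N$, let $d_I$ be the least common denominator of the entries of $\mu^I$, and put
\[
J(I)=(d/d_I)^{|I|-2}\,\Jc_{|I|+1}(\mu^I).
\]
In the following four families of unordered partitions of $N$, the blocks $I_1,I_2$ are required to be heavy and of non-integral weight.
\begin{itemize}
\item[$\bullet$] $\Tc_{1a}$: the partitions $\{I_0,I_1\}$ with $|I_0|=2$.
\item[$\bullet$] $\Tc_{1b}$: the partitions $\{I_{00},I_{01},I_1\}$ with $|I_{00}|=2$, $\mu(I_{00})=1$ and $|I_{01}|=1$.
\item[$\bullet$] $\Tc_{2a}$: the partitions $\{I_0,I_1,I_2\}$ with $|I_0|=1$.
\item[$\bullet$] $\Tc_{2b}$: the partitions $\{I_{01},I_{02},I_1,I_2\}$ with $|I_{0j}|=1$ and $\mu(I_{0j}\cup I_j)=1$ for $j=1,2$.
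\end{itemize}
The other inequalities listed in \cite[\S5.1]{Ng1} follow from $\mu(N)=2$. Write $n_j=|I_j|$ and $m_j=d\,\delta(I_j)$. On $\Tc_{2b}$, let $\epsilon=2$ if $\mu(I_{01})=\mu(I_{02})$, and $\epsilon=1$ otherwise. Define the coefficients $a_\Sc$ by
\[
(n-1)(n-2)\,a_\Sc=\begin{cases}
d(n-3)-(n-1)m_1 & \text{for }\Sc\in\Tc_{1a},\\
d(n-3)m_1 & \text{for }\Sc\in\Tc_{1b},\\
d\big(n_1n_2(m_1+m_2)-m_1n_1-m_2n_2\big)-(n-1)m_1m_2 & \text{for }\Sc\in\Tc_{2a},\\
\epsilon\, d\,n_1n_2m_1m_2 & \text{for }\Sc\in\Tc_{2b}.
\end{cases}
\]

\begin{Theorem}[{\cite[Th.~5.1]{Ng1}}]\label{th:Ng}
Let $\mu\in L_n$. If some $\mu_i$ is an integer, then $\Jc_n(\mu)=0$. If $n\geq5$, or if $n=4$ and no two weights add up to $1$, then
\begin{equation}\label{eq:Ng}
\Jc_n(\mu)=\sum_{\Sc\in\Tc_{1a}}a_\Sc J(I_1)-\sum_{\Sc\in\Tc_{1b}}a_\Sc J(I_1)-\sum_{\Sc\in\Tc_{2a}}a_\Sc J(I_1)J(I_2)+\sum_{\Sc\in\Tc_{2b}}a_\Sc J(I_1)J(I_2).
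\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{Ng1}, \eqref{eq:Ng} is stated for non-integral weights, and the range of $n$ is left implicit. The cases excluded above are initial values, where \eqref{eq:Ng} does not hold. For $n=3$ its right-hand side is empty. For $n=4$ the proof below shows that one must add $d/6$ for each splitting into two pairs of weight $1$. Formula \eqref{eq:sym} has no exceptions.
\end{Remark}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of (a)]
Multiply \eqref{eq:psi} by $\delta(S)^b$ and sum over $b\geq0$. The left-hand sides telescope to $A(S)$.
\end{proof}

\begin{proof}[Proof of (b)]
For a finite set $P$ with variables $(z_B)_{B\in P}$, let $F_P(x)=x\,(x+\sum_{B}z_B)^{|P|-1}$, and $F_\varnothing=1$. By Cayley's formula \cite[Th.~5.3.4]{St}, $F_P(x)$ counts the rooted forests on $P$, with a factor $x$ for each root and a factor $z_B$ for each child of $B$. Coloring the trees with two colors gives Hurwitz's identity \cite{Hu}:
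\[
F_P(x+y)=\sum_{P'\subset P}F_{P'}(x)\,F_{P\setminus P'}(y).
\]
For $\varnothing\neq S\subsetneq N$, put
\[
f_S(x)=\sum_{P\vdash S}x\,(x+\mu(S))^{|P|-1}\,w(P),
\]
and let $f_\varnothing=1$. Hurwitz's identity, applied to each $P$ with $z_B=\mu(B)$, gives
\begin{equation}\label{eq:binom}
f_S(x+y)=\sum_{I\subset S}f_I(x)\,f_{S\setminus I}(y).
\end{equation}
If $\mu(I)\geq1$, then $|I|\geq2$, and (a) gives $f_I(-1)=-w(I)-\delta(I)A(I)=0$.

Now suppose that $\mu_i\in\Z$, and let $S=N\setminus\{i\}$. Then $m=\mu(S)$ is an integer, and $m\geq2$. Iterating \eqref{eq:binom},
\[
f_S(-m)=\sum_{S=I_1\sqcup\dots\sqcup I_m}f_{I_1}(-1)\cdots f_{I_m}(-1),
\]
where the $I_j$ are ordered and may be empty. In every term some $I_j$ has weight at least $1$, so $f_S(-m)=0$. On the other hand, only $P=\{S\}$ contributes to the definition of $f_S(-m)$. Hence $0=-m\,w(S)=m(m-1)A(\mu)$.
\end{proof}

\begin{proof}[Proof of (c)]
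For distinct $i,j,l$, the class $\psi_i$ is the sum of the $D_K$ with $i\in K$ and $j,l\notin K$ \cite[Ch.~XVII]{ACG}. Hence $\psi_i+\psi_j$ is the sum of the boundary divisors that separate $i$ from $j$. Multiply this relation by $\frac1{n-1}-\mu_i\mu_j$ and sum over all pairs $\{i,j\}$. The coefficient of $\psi_i$ is $1-\mu_i(2-\mu_i)$, and that of $D_K$ is $\frac{|K||K^c|}{n-1}-\mu(K)\mu(K^c)$. Since $\mu(K)\mu(K^c)=1-\delta(K)^2$, we get
\begin{equation}\label{eq:divisors}
\sum_{i}(1-\mu_i)^2\psi_i=\sum_{\{K,K^c\}}\left(\delta(K)^2+\frac{(|K|-1)(|K^c|-1)}{n-1}\right)D_K .
\end{equation}

Apply $\langle\,\cdot\,\rangle_\mu$ to both sides. By \eqref{eq:psi} with $b=0$, we have $(1-\mu_i)\langle\psi_i\rangle_\mu=A(\mu)-Q(N\setminus\{i\})$. Together with \eqref{eq:split} and $\sum(1-\mu_i)=n-2$, this gives
\begin{align*}
(n-2)A(\mu)={}&\sum_i(1-\mu_i)\,Q(N\setminus\{i\})+\sum_{\{K,K^c\}}\delta(K)^2A(K)Q(K^c)\\
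&+\frac1{n-1}\sum_{\{K,K^c\}}(|K|-1)(|K^c|-1)A(K)Q(K^c).
\end{align*}
By the definition of $w$, the first two sums add up to
\[
\sum_{1\leq|B|\leq n-2}(1-\mu(B))\,w(B)\,Q(B^c)=\sum_{P\vdash N,\ |P|=3}w(P)\sum_{B\in P}(1-\mu(B)).
\]
The inner sum equals $3-2=1$, and \eqref{eq:sym} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Ng}}
\begin{proof}
The first assertion is Theorem~\ref{th:main}(b). For the second, we expand \eqref{eq:sym}. Only partitions into singletons and heavy blocks contribute. A set $S$ with $\mu(S)\leq1$ is not the disjoint union of two heavy sets, so for such a set
\begin{equation}\label{eq:Q}
Q(S)=1\ \text{ if }|S|=2,\qquad\quad Q(S)=-\sum_{\substack{I\subset S\text{ heavy}\\ |I|=|S|-1}}\delta(I)A(I)\ \text{ if }|S|\geq3.
\end{equation}
Likewise, $N$ is not the disjoint union of three heavy sets. Thus every term of \eqref{eq:sym} is a multiple of $A(I_1)$ or of $A(I_1)A(I_2)$, with $I_1,I_2$ heavy. The only exceptions would be a partition into three singletons or a splitting into two pairs of weight $1$, and both are excluded. By Theorem~\ref{th:main}(b) applied to $\mu^{I_j}$, we may discard the terms with $\mu(I_j)\in\Z$.

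Write $\delta_j=\delta(I_j)$. The first sum in \eqref{eq:sym} and the splittings with $\mu(K)>1$ give the following terms.
\begin{itemize}
\item[$\bullet$] For $\Sc\in\Tc_{1a}$, the partition into $I_1$ and two singletons, and the splitting with $K=I_1$, give
\[
\big(-(n-1)\delta_1+(n-3)\big)A(I_1).
\]
\item[$\bullet$] For $\Sc\in\Tc_{2a}$, the partition $\Sc$ itself, and the splittings with $K=I_1$ and $K=I_2$, give
\[
\big((n-1)\delta_1\delta_2-(n_1-1)n_2\delta_2-(n_2-1)n_1\delta_1\big)A(I_1)A(I_2).
\]
\end{itemize}
A splitting with $\mu(K)=1$ contributes $(|K|-1)(|K^c|-1)Q(K)Q(K^c)$, which we expand by \eqref{eq:Q}.
\begin{itemize}
\item[$\bullet$] The splittings in which one side is a pair give $-(n-3)\delta_1A(I_1)$ for each $\Sc\in\Tc_{1b}$.
\item[$\bullet$] The others give $\epsilon\,n_1n_2\delta_1\delta_2A(I_1)A(I_2)$ for each $\Sc\in\Tc_{2b}$. Indeed, there are $\epsilon$ ways of attaching the two singletons to $I_1$ and $I_2$ so that both sides have weight $1$.
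\end{itemize}
Since $A$ does not depend on the common denominator, $J(I)=d^{|I|-2}A(I)$. Multiplying by $\frac{d^{n-3}}{(n-1)(n-2)}$ now gives \eqref{eq:Ng}.
\end{proof}

\section{Strata of quadratic differentials}\label{sec:quad}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
Here $n$ is even. Let $\gamma(K)=\prod_{i\in K}k_i!!/(k_i+1)!!$. We show by induction on $n$ that $A(\mu)=(-1)^{n/2}2^{3-n}(n-3)!\,\gamma(N)$.

A set of even size has integral weight. By Theorem~\ref{th:main}(b), $A$ vanishes on heavy sets of even size. So $w$ vanishes on all sets of even size, and $Q$ on all sets of odd size. Hence only the splittings with $\mu(K)=1$ survive in \eqref{eq:sym}:
\begin{equation}\label{eq:quad}
(n-1)(n-2)A(\mu)=\frac12\sum_{K:\ \mu(K)=1}(|K|-1)(|K^c|-1)\,Q(K)\,Q(K^c).
\end{equation}
For such a set $K$, of size $p$, we claim that $Q(K)=(-1)^{p/2-1}2^{2-p}(p-2)!\,\gamma(K)$. This is clear for $p=2$. For $p\geq4$, the set $K\setminus\{i\}$ is heavy exactly when $k_i>0$. In that case $\delta(K\setminus\{i\})=k_i/2$, and the order at $\star$ is $k_i-2$. By \eqref{eq:Q} and the induction hypothesis,
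\[
Q(K)=(-1)^{p/2-1}2^{2-p}(p-3)!\,\gamma(K)\sum_{i\in K}(k_i+1),
\]
and the last sum equals $p-2$. In view of \eqref{eq:quad}, it remains to prove that
\begin{equation}\label{eq:cycle}
\sum_{K:\ \mu(K)=1}(|K|-1)!\,(|K^c|-1)!=(n-1)!\,.
\end{equation}

Suppose that $\sum_{i\in K}k_i=-r<0$. Call an ordering of $K$ \emph{good} if all proper partial sums of the $k_i$ exceed $-r$. The cycle lemma of Dvoretzky and Motzkin (see \cite[\S6.1]{Pi}) says that, for integers $k_i\geq-1$, exactly $r$ of the cyclic shifts of any ordering are good. So $K$ has $r(|K|-1)!$ good orderings.

Cut a good ordering of $N$ where its partial sum first reaches $-2$. This is a bijection onto the choices of a set $K$ with $\mu(K)=1$ together with good orderings of $K$ and $K^c$. Hence $4(n-1)!=\sum_K2(|K|-1)!\cdot2(|K^c|-1)!$, which is \eqref{eq:cycle}.
\end{proof}

The reduction to \eqref{eq:cycle} follows \cite[\S6]{Ng1}. The cycle lemma replaces the theorem on symmetric polynomials used there.

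\section{Dependence on the cone angles}\label{sec:poly}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
For real $\mu$, define $A(S)$ and $w(S)$ recursively by \eqref{eq:rooted}, with $w(\{i\})=1$ and $w(S)=-\max(\delta(S),0)A(S)$ for $|S|\geq 2$. By induction these functions are continuous. On each chamber they are polynomials with integer coefficients, of degrees at most $|S|-2$ and $|S|-1$ respectively.

Put $\Ac_n(\mu)=A(\{1,\dots,n-1\})$. By Theorem~\ref{th:main}(a), $\Ac_n$ agrees with $A$ on $L_n$. Rational points are dense in each hyperplane $\mu_i=m$ with $m\in\Z$, so $\Ac_n$ vanishes there by Theorem~\ref{th:main}(b).
\end{proof}

\begin{Remark}
By \eqref{eq:vol}, $\Ac_n$ gives the volume at all rational non-integral weights. The extension to irrational weights in \cite[Th.~1.2]{Ng1} also requires the continuity of the volume in $\mu$ \cite[Lem.~7.1]{Ng1}. That analytic statement is independent of the recursion, and we do not reprove it.
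\end{Remark}

\end{document}
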